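\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,thmtools}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\usepackage{cleveref}

\newcommand{\Ex}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Near-linear time approximation of the TV distance between spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We approximate the total variation distance between two optimally mixing spin systems of bounded degree and bounded interactions, to relative error, in near-linear time. We do the same for the hardcore model of any degree in the uniqueness regime, where the previous bound was $\widetilde O(\Delta n^7)$. For Ising models we also determine when the usual marginal lower bound can be dropped. These results answer three questions of Feng, Liu, and Yang.
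\end{abstract}

\maketitle

\section{Introduction}

Computing the total variation (TV) distance exactly is \#\textbf{P}-hard already for product distributions \cite{BGM25}. For that case, relative approximation is now well understood. After polynomial-time algorithms were found \cite{FGJW23,FLL24}, Anand, Benford, and Guo \cite{ABG26} reached linear time with a filtered Monte Carlo estimator. All of these algorithms evaluate probabilities exactly, which in a spin system would require the partition function.

Feng, Liu, and Yang \cite{FLY25} gave the first fully polynomial randomised approximation scheme (FPRAS) for hardcore and Ising models, by a reduction to sampling and approximate counting. Their reduction assumes a constant lower bound on all nonzero conditional marginals. For the hardcore model in the uniqueness regime, with $n$ vertices and maximum degree $\Delta$, they achieve relative error $\eps$ in time $\widetilde O(n^3/\eps^2)$ with this assumption and $\widetilde O(\Delta n^7/\eps^{5/2})$ without it. They asked three questions. Can the last running time be improved? Do the results extend to the Potts model and to higher-order Markov random fields? Can the marginal lower bound be removed for the Ising model? Since then, Feng and Fu \cite{FF26} have treated other divergences, and Li and Yang \cite{LY26} have found deterministic polynomial-time algorithms for bounded degrees and activities bounded away from zero.

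We answer all three questions. A \emph{spin system} on a graph $G=(V,E)$ with $n\ge2$ vertices is a distribution $P$ on $\Omega=[q]^V$ proportional to a weight
\[
 w_P(x)=\prod_{C}\psi_C(x_C),
\]
where $C$ ranges over the cliques of $G$ and each factor $\psi_C\ge0$ is given as a table. Factors with $|C|=1$ are \emph{fields}, and the others are \emph{interactions}. Let $K_v$ be the Markov kernel that redraws the spin at $v$ in proportion to the product of the factors containing $v$, or uniformly if all $q$ products vanish. The Glauber dynamics is $K=\frac1n\sum_vK_v$. Its mixing time is the least $t$ such that $\dTV(K^t(x,\cdot),P)\le1/4$ for every $x\in\Omega$.

In place of a marginal lower bound we use the following condition. Let $\Gamma(v)$ be the set of neighbours of $v$, and let $B(v)$ be the ball of radius two around $v$. For a spin system $Q$ and a configuration $x$ in its support, let $\pi_v^x$ be the law under $Q$ of the spins on $\Gamma(v)$, given that the spins outside $B(v)$ agree with $x$. We call $Q$ \emph{$k$-tame} if $\pi_v^x\le k\,\pi_v^y$ pointwise, for all $v$ and all $x,y$ in the support.

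\begin{theorem}\label{thm:main}
Fix positive integers $q,\Delta,k$. Let $P$ and $Q$ be spin systems on an $n$-vertex graph of maximum degree at most $\Delta$, and let $Q$ be $k$-tame. Suppose we are given an integer $\tau\ge\log_2n$ such that both Glauber dynamics have mixing time at most $\tau n$. Given $0<\eps,\delta\le1/2$, a randomised algorithm finds $\widehat D$ with
\begin{equation}\label{eq:goal}
 \Pr\left[\,\bigl|\widehat D-\dTV(P,Q)\bigr|\le\eps\,\dTV(P,Q)\right]\ge1-\delta
\end{equation}
in time $O\left(n\,\eps^{-2}\tau^3\log^3\frac{\tau}{\eps}\,\log\frac1\delta\right)$.
\end{theorem}

As in \cite{ABG26}, we charge unit cost for real arithmetic and for a uniform random real.

For bounded $q$ and $\Delta$, every system whose interactions take values in a fixed interval $[1/b,b]$ is $O(1)$-tame, \emph{whatever its fields are}. So are the hardcore model with activities bounded above, and proper colourings with $q>\Delta$. Indeed, $\pi_v^x(\zeta)$ is proportional to $a(\zeta)z(\zeta,x)$, where $a$ does not depend on $x$, and $z$ is the sum, over the spins at distance two from $v$, of the product of the factors that involve those spins. In each example $z$ varies by a bounded factor.

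One may take $\tau=O(\log n)$ under Dobrushin's condition, for the spectrally independent systems of \cite{CLV21}, and for Ising models under condition (a) below \cite{AJK22}. (In our examples an infeasible start becomes feasible once every vertex has been updated.) The running time is then $\widetilde O(n/\eps^2)$. This covers high-temperature Potts models and higher-order Markov random fields. The dependence on $n$ is optimal up to logarithms, since $\Omega(n)$ time is needed even without edges \cite{ABG26}. By comparison, we know of no near-linear time algorithm for the partition function in this generality; see \cite{CCLZ26} for subquadratic ones.

For the hardcore model we can also drop the bound on the degree. Here an independent set $I$ has weight $\prod_{v\in I}\lambda_v$, and the uniqueness threshold is $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$.

\begin{theorem}\label{thm:hardcore}
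Fix $\eta>0$. Let $G$ have $n$ vertices, $m$ edges and maximum degree at most $\Delta$, where $\Delta\ge3$ is arbitrary. Let $P$ and $Q$ be hardcore models on $G$ with all activities in $[0,(1-\eta)\lambda_c(\Delta)]$. Then \eqref{eq:goal} can be achieved in expected time $O\left((n+m)\,\eps^{-2}\log^6\frac n\eps\,\log\frac1\delta\right)$.
\end{theorem}

An Ising model gives $\sigma\in\{-1,1\}^V$ the weight $\exp(\frac12\sigma^{\mathsf T}J\sigma+h^{\mathsf T}\sigma)$, where $J$ is symmetric with zero diagonal. A field $h_v=\pm\infty$ fixes the spin at $v$. The question in \cite{FLY25} concerns three regimes:
\begin{itemize}
\item[(a)] $\lambda_{\max}(J)-\lambda_{\min}(J)\le1-\eta$ for a fixed $\eta>0$;
\item[(b)] $J$ is $\beta$ times the adjacency matrix of a graph of maximum degree at most $\Delta$, where $\Delta\ge3$ and $\frac{\Delta-2}{\Delta}\le e^{2\beta}\le1$;
\item[(c)] all entries of $J$ and $h$ are nonnegative.
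\end{itemize}

\begin{theorem}\label{thm:ising}
There is an FPRAS for the TV distance between two Ising models that each satisfy \textup{(a)} or \textup{(b)}, with arbitrary fields and degrees. In regime \textup{(c)}, even with $h=0$, an FPRAS would give an FPRAS for \textup{\#BIS}, the problem of counting independent sets in bipartite graphs.
\end{theorem}

The algorithm in \Cref{thm:ising} runs in polynomial time, but not in near-linear time.

\Cref{thm:main,thm:hardcore} are built on the estimator of \cite{ABG26}, which adapts filtered Monte Carlo \cite{Gla93}. We extend it so that it also samples from the positive and negative parts of the difference of two product distributions. Glauber dynamics then turns these samples into samples of $Q-P$. The telescoping identity behind this step is standard in the perturbation theory of Markov chains. Similar identities underlie Pflug's gradient estimators \cite{Pfl92} and the comparison of Gibbs distributions by Stein's method \cite{BN19,RR19}. We prove \Cref{thm:hardcore,thm:ising} in \Cref{sec:limit}.

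\section{The algorithm}\label{sec:alg}

Write $D=\dTV(P,Q)$ and $(x)_+=\max\{x,0\}$. For $r\ge0$, let $\cE_r=\{x:w_Q(x)>r\,w_P(x)\}$. When $r$ is the ratio of the two partition functions, this is the set where $Q>P$. Hence
\begin{equation}\label{eq:threshold}
 D=\max_{r\ge0}\,\bigl(Q(\cE_r)-P(\cE_r)\bigr).
\end{equation}
The sets $\cE_r$ are nested, so we can estimate all these differences at once without knowing the best $r$. Ordinary samples from $P$ and $Q$ would only give additive error, so we sample the difference itself. A \emph{signed sample} is a random triple $(W,Y^+,Y^-)\in[0,\infty)\times\Omega\times\Omega$. Its \emph{mean} is the signed measure
\[
 \Phi(\cE)=\Ex\left[W\bigl(\one[Y^+\in\cE]-\one[Y^-\in\cE]\bigr)\right].
\]

\begin{lemma}\label{lem:threshold}
Suppose a signed sample satisfies $\Ex W^2\le MD^2$ and
\begin{equation}\label{eq:bias}
 |\Phi(\cE)-(Q-P)(\cE)|\le\eps D/4\qquad\text{for all }\cE\subseteq\Omega.
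\end{equation}
Take $s=\lceil4096M/\eps^2\rceil$ independent copies, and let
\[
 \widehat D=\max_{r\ge0}\frac1s\sum_{i=1}^sW_i\bigl(\one[Y_i^+\in\cE_r]-\one[Y_i^-\in\cE_r]\bigr).
\]
Then $|\widehat D-D|\le\eps D$ with probability at least $3/4$.
\end{lemma}

We first construct a signed sample for two product distributions $\mu$ and $\nu$ on $\Sigma_1\times\dots\times\Sigma_\ell$. Let $\pi=(\mu+\nu)/2$. For a prefix $z$, write $\mu(z)$, $\nu(z)$ and $\pi(z)$ for its probabilities, and put $d(z)=\mu(z)-\nu(z)$. If $z$ has length $i-1<\ell$, define
\[
 f_\pm(z)=\sum_{a\in\Sigma_i}\bigl(\pm d(za)\bigr)_+
 \qquad\text{and}\qquad
 c(z)=\min\{f_+(z),f_-(z)\}.
\]
Since $f_+(z)-f_-(z)=d(z)$, we have
\begin{equation}\label{eq:flow}
 f_\pm(z)=\bigl(\pm d(z)\bigr)_++c(z).
\end{equation}
Thus revealing one more coordinate after $z$ creates the same amount $c(z)$ of positive and of negative mass. The number $A$ in \Cref{alg:split} adds up the mass created along a random path, and it is exactly the estimator of \cite{ABG26}. We then choose one place where mass was created, and follow its two parts to the end.

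\begin{algorithm}[htbp]
\caption{$\textsc{Split}(\mu,\nu)$}\label{alg:split}
\begin{algorithmic}[1]
\State Draw $\omega$ from $\pi$.
\State Set $C_i\gets c(\omega_{<i})/\pi(\omega_{<i})$ for $i=1,\dots,\ell$, and $A\gets\sum_iC_i$.
\State If $A=0$, \Return $(0,\omega,\omega)$. Otherwise choose $i$ with probability $C_i/A$.
\For{each sign $\pm$}
 \State $z\gets\omega_{<i}$.
 \While{$z$ has length less than $\ell$}
  \State Append to $z$ a symbol $a$ chosen with probability $(\pm d(za))_+/f_\pm(z)$.
 \EndWhile
 \State $\omega^\pm\gets z$.
\EndFor
\State \Return $(A,\omega^+,\omega^-)$.
\end{algorithmic}
\end{algorithm}

By \eqref{eq:flow} no denominator vanishes, because $c(z)>0$ at the first step of a walk and $\pm d(z)>0$ afterwards. If we maintain $\mu(z)$ and $\nu(z)$, the running time is $O(\sum_i|\Sigma_i|)$.

Next we find product distributions inside the Glauber dynamics. From now on, $K_v$ and $K$ are the kernels for $P$. Put $T=\tau n\lceil\log_2(8/\eps)\rceil$, and let $v_1,\dots,v_T$ be independent uniform vertices. The \emph{level} of step $t$ is one more than the largest level of an earlier step whose vertex is within distance five of $v_t$, or $1$ if there is no such step. Let $L$ be the largest level, and let the \emph{layer} $I_j$ consist of the vertices of the steps at level $j$. Vertices in one layer are at distance at least six from each other. Updates at distinct nonadjacent vertices commute. Therefore, writing $K_I=\prod_{v\in I}K_v$,
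\begin{equation}\label{eq:layers}
 K_{v_1}\cdots K_{v_T}=K_{I_1}\cdots K_{I_L}.
\end{equation}

There are few layers. Let $b=O(1)$ bound the size of a ball of radius five. If $L\ge j$, then in some subsequence of $j$ steps, consecutive vertices are within distance five. So
\[
 \Pr[L\ge j]\le\binom Tj\Bigl(\frac bn\Bigr)^{j-1}\le n2^{-j}\qquad\text{for }j\ge2ebT/n.
\]
Summing the tail gives
\begin{equation}\label{eq:depth}
 \Ex L^2\le\Lambda^2,\qquad\text{where }\Lambda=\lceil2ebT/n+\log_2n\rceil+2=O\left(\tau\log\tfrac1\eps\right).
\end{equation}
\Cref{alg:main} applies \textsc{Split} to one random layer. It uses the sampling accuracy $\xi=\eps/(32k\Lambda)$.

\begin{algorithm}[htbp]
\caption{The signed sample}\label{alg:main}
\begin{algorithmic}[1]
\State Draw $v_1,\dots,v_T$, form the layers $I_1,\dots,I_L$, and choose $j\in[L]$ uniformly.
\State Draw $X$ within TV distance $\xi$ of $Q$. If $w_Q(X)=0$, \Return $(0,X,X)$.
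\For{$v\in I_j$}
 \State Let $\mu_v$ be the law under $Q$ of the spins on $B(v)$, given $X$ outside $B(v)$.
 \State $\nu_v\gets\mu_vK_v$.
\EndFor
\State $(A,\omega^+,\omega^-)\gets\textsc{Split}\bigl(\bigotimes_{v\in I_j}\mu_v,\bigotimes_{v\in I_j}\nu_v\bigr)$. \Comment{Each ball is one coordinate.}
\State Let $Y^\pm$ equal $\omega^\pm$ on these balls, and $X$ elsewhere.
\State Apply $K_{I_{j+1}},\dots,K_{I_L}$ in turn to each of $Y^+$ and $Y^-$.
\State \Return $(W,Y^+,Y^-)$, where $W=LA$.
\end{algorithmic}
\end{algorithm}

The output has nearly the right mean.

\begin{lemma}\label{lem:first}
The signed sample of \Cref{alg:main} satisfies \eqref{eq:bias}.
\end{lemma}

Its weight scales with $D$, however small $D$ is.

\begin{lemma}\label{lem:second}
The signed sample of \Cref{alg:main} satisfies $\Ex W^2\le8k^2\Lambda^2D^2$.
\end{lemma}

These three lemmas imply the main theorem.

\begin{proof}[Proof of \Cref{thm:main}]
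Apply \Cref{lem:threshold} with $M=8k^2\Lambda^2$, and return the median of $O(\log\frac1\delta)$ independent repetitions. This gives \eqref{eq:goal}.

To draw $X$, run the Glauber dynamics for $Q$ for $\tau n\lceil\log_2(1/\xi)\rceil=O(\tau n\log\frac\tau\eps)$ steps. Balls have bounded size, so the rest of \Cref{alg:main} takes $O(T)$ time. The maximum in \Cref{lem:threshold} is found by computing $w_Q/w_P$ at the $2s$ configurations and sorting, in $O(n+\log s)$ time per sample. As $s=O(\eps^{-2}\tau^2\log^2\frac1\eps)$, the stated bound follows.
\end{proof}

\section{The analysis}

We begin with \textsc{Split}. The second moment bound in the next lemma, and the argument for it, are due to \cite{ABG26}. We repeat the argument in our notation.

\begin{lemma}\label{lem:split}
The output of \Cref{alg:split} satisfies
\[
 \Ex\left[A\,\one[\omega^\pm=y]\right]=\bigl(\pm(\mu(y)-\nu(y))\bigr)_+\qquad\text{for all }y.
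\]
In particular, its mean is $\mu-\nu$, and $\Ex A=\dTV(\mu,\nu)$. Moreover, $\Ex A^2\le2\dTV(\mu,\nu)^2$.
\end{lemma}

\begin{proof}
Consider the walk with sign $+$; the other is symmetric. Call $\Ex[A\one_{\mathcal F}]$ the mass of an event $\mathcal F$. The event that the walk starts at $z$ has mass $\pi(z)\cdot c(z)/\pi(z)=c(z)$. If $\pi(z)=0$, both this mass and $c(z)$ are zero.

We claim that the event that the walk enters $z$ from a shorter prefix has mass $(d(z))_+$. For the empty prefix both quantities vanish. If the claim holds for $z$, then by \eqref{eq:flow} the event that the walk visits $z$ has mass $f_+(z)$. The next step passes mass $(d(za))_+$ to $za$, so the claim holds for $za$. Taking $z$ of full length proves the identity.

For the second moment, let $z$ have length $i-1$ and $\pi(z)>0$. By symmetry assume $\mu(z)\ge\nu(z)$. Let $\mu'$ and $\nu'$ be the marginals on coordinates $i,\dots,\ell$. Summing \eqref{eq:flow}, with the minus sign, over $z$ and all its extensions of length less than $\ell$ gives
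\begin{align*}
 \pi(z)\,\Ex\Bigl[\sum_{j\ge i}C_j\Bigm|\omega_{<i}=z\Bigr]
 &=\sum_y\bigl(\nu(z)\nu'(y)-\mu(z)\mu'(y)\bigr)_+\\
 &\le\nu(z)\,\dTV(\mu',\nu')\le\pi(z)\,\dTV(\mu,\nu).
\end{align*}
Since $C_i$ is a function of $\omega_{<i}$,
\[
 \Ex A^2\le2\sum_i\Ex\Bigl[C_i\sum_{j\ge i}C_j\Bigr]\le2\dTV(\mu,\nu)\Ex A.\qedhere
\]
\end{proof}

The next lemma bounds the distance between the two distributions passed to \textsc{Split}. The bound holds for every boundary condition, including very unlikely ones.

\begin{lemma}\label{lem:layer}
Let $I$ be a set of vertices at pairwise distance at least six, and let $x$ be in the support of $Q$. Define $\mu_v$ and $\nu_v$ as in \Cref{alg:main} with $X=x$. Then
\[
 \varphi(x):=\dTV\Bigl(\bigotimes_{v\in I}\mu_v,\bigotimes_{v\in I}\nu_v\Bigr)\le2kD.
\]
\end{lemma}

\begin{proof}
Let $U$ be the union of the balls $B(v)$ for $v\in I$. These balls are disjoint, and no factor meets two of them. Hence, given that the spins outside $U$ agree with $x$, the law on $U$ is $\bigotimes\mu_v$ under $Q$ and $\bigotimes\nu_v$ under $QK_I$. The two distributions have the same marginal outside $U$. As $PK_I=P$, we obtain
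\begin{equation}\label{eq:average}
 \Ex_{y\sim Q}\varphi(y)=\dTV(Q,QK_I)\le\dTV(Q,P)+\dTV(PK_I,QK_I)\le2D.
\end{equation}
It therefore suffices to show that $\varphi(x)\le k\varphi(y)$ for every $y$ in the support of $Q$.

For a configuration $\zeta_v$ on $\Gamma(v)$, let $P_v^{\zeta_v}$ and $Q_v^{\zeta_v}$ be the laws of the new spin at $v$ under the two Glauber updates. For $I'\subseteq I$ and $\zeta=(\zeta_v)_{v\in I}$, put
\[
 \Psi(I',\zeta)=\dTV\Bigl(\bigotimes_{v\in I'}Q_v^{\zeta_v},\bigotimes_{v\in I'}P_v^{\zeta_v}\Bigr).
\]
This is monotone and subadditive in $I'$. The distributions $\mu_v$ and $\nu_v$ have the same marginal on $B(v)\setminus\{v\}$. Conditioning on those spins shows that $\varphi(x)=\Ex\Psi(I,\zeta)$, where $\zeta\sim\bigotimes_v\pi_v^x$.

Independently of $\zeta$, assign each vertex of $I$ to one of $k$ classes, uniformly and independently. Let $I'$ be the first class. By subadditivity and symmetry, $\varphi(x)\le k\Ex\Psi(I',\zeta)$. Now set $\zeta'_v=\zeta_v$ for $v\in I'$. For $v\notin I'$, draw $\zeta'_v$ independently from $(k\pi_v^y-\pi_v^x)/(k-1)$, which is a distribution by tameness. (If $k=1$, there is no such $v$.) Then $\zeta'\sim\bigotimes_v\pi_v^y$, and
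\[
 \Ex\Psi(I',\zeta)=\Ex\Psi(I',\zeta')\le\Ex\Psi(I,\zeta')=\varphi(y).\qedhere
\]
\end{proof}

We can now compute the mean of the signed sample.

\begin{proof}[Proof of \Cref{lem:first}]
Suppose first that $X$ has law exactly $Q$, and fix $v_1,\dots,v_T$ and $j$. By \Cref{lem:split} and the conditional laws identified before \eqref{eq:average}, the triple $(A,Y^+,Y^-)$ has mean $Q-QK_{I_j}$ before the final updates. The factor $L$ cancels the probability of choosing $j$. So, given $v_1,\dots,v_T$, the output has mean
\[
 \sum_{j=1}^L(Q-QK_{I_j})K_{I_{j+1}}\cdots K_{I_L}=Q-QK_{I_1}\cdots K_{I_L}.
\]
By \eqref{eq:layers}, the unconditional mean is $Q-QK^T$. Any two rows of $K^{\tau n}$ are within TV distance $1/2$, so this kernel contracts TV distance by a factor of at least two. Consequently, on every event, $Q-QK^T$ differs from $Q-P$ by at most
\begin{equation}\label{eq:contract}
 \dTV(QK^T,PK^T)\le\eps D/8.
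\end{equation}

Now allow for the error in $X$. Given $v_1,\dots,v_T$, $j$ and $X$, the mean on any event has absolute value at most $2kLD$, by \Cref{lem:split,lem:layer}. Changing the law of $X$ by $\xi$ in TV distance therefore changes $\Phi(\cE)$ by at most $4k\xi D\Ex L\le\eps D/8$.
\end{proof}

\begin{proof}[Proof of \Cref{lem:second}]
Given $v_1,\dots,v_T$, $j$ and $X$, \Cref{lem:split,lem:layer} bound the expectation of $W^2$ by $2L^2(2kD)^2$. Now use \eqref{eq:depth}.
\end{proof}

It remains to handle the maximum over thresholds, which is a standard symmetrisation argument.

\begin{proof}[Proof of \Cref{lem:threshold}]
Fix a sign, and let $S_r=\sum_iW_i\one[Y_i^\pm\in\cE_r]$. For independent uniform $\chi_i\in\{-1,1\}$, comparison with an independent copy of the samples gives
\[
 \Ex\max_r|S_r-\Ex S_r|\le2\Ex\max_r\Bigl|\sum_i\chi_iW_i\one[Y_i^\pm\in\cE_r]\Bigr|.
\]
Condition on the samples. As the sets $\cE_r$ are nested, we can order the indices so that each sum on the right is a partial sum of $\sum_i\chi_iW_i$. By Doob's $L^2$ inequality, the expected maximum is at most $2(\sum_iW_i^2)^{1/2}$. The left side is thus at most $4D\sqrt{sM}$.

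Adding the two signs, the largest deviation of the empirical average from $\Phi(\cE_r)$ has expectation at most $8D\sqrt{M/s}\le\eps D/8$. By Markov's inequality it is at most $\eps D/2$ with probability at least $3/4$. Combining this with \eqref{eq:threshold} and \eqref{eq:bias} finishes the proof.
\end{proof}

\section{Unbounded degrees and limits}\label{sec:limit}

\subsection{The hardcore model}

Let $\lambda$ and $\lambda'$ be the activities of $P$ and $Q$ in \Cref{thm:hardcore}. An update for $P$ at $v$ tosses a coin with heads probability $\lambda_v/(1+\lambda_v)$. It leaves $v$ occupied exactly when the coin shows heads and no neighbour is occupied. The dynamics for $Q$ differs only in its coins, so we will apply \textsc{Split} to the coins of the whole run. Let $P^\circ$ and $Q^\circ$ be the product laws of one coin per vertex. Equivalently, they are the two hardcore models with all edges deleted.

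\begin{lemma}\label{lem:coins}
We have $\dTV(P^\circ,Q^\circ)\le C_0D$ for an absolute constant $C_0$.
\end{lemma}

\begin{proof}
Put $s_v=\lambda_v+\lambda'_v$ and $b_v=|\lambda_v-\lambda'_v|/s_v$, with $b_v=0$ if $s_v=0$. For $S\subseteq V$, let $F(S)=\min\{1,(\sum_{v\in S}b_v^2)^{1/2}\}$.

We use the swapping argument of disagreement percolation \cite{BS94}. Draw a pair of independent sets $(X,Y)$ from $P\otimes Q$ or from $Q\otimes P$. The pair $(X\cap Y,X\triangle Y)$ has the same law in both cases. It determines the set $S$ of vertices in $X\triangle Y$ that have no neighbour in $X\cup Y$. Each $v\in S$ can be moved freely between $X$ and $Y$. So, given this pair, the events $v\in X$ for $v\in S$ are independent. Their probabilities are $\lambda_v/s_v$ in the first case and $\lambda'_v/s_v$ in the second.

These two Bernoulli products have marginal distances $b_v$. Kontorovich \cite{Kon25} proved that the TV distance between product distributions with marginal distances $(b_v)_{v\in S}$ is at least $c_0F(S)$, for an absolute constant $c_0>0$. In our case it is also at most $F(S)$, because the squared Hellinger affinity is $\alpha=\prod_{v\in S}(1-b_v^2)$ and the TV distance is at most $\sqrt{1-\alpha}$. Let $S^\circ$ be the corresponding random set for $P^\circ$ and $Q^\circ$, where it is all of $X\triangle Y$. We obtain
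\begin{equation}\label{eq:swap}
\begin{gathered}
 c_0\Ex F(S)\le\dTV(P\otimes Q,Q\otimes P)\le2D,\\
 \dTV(P^\circ,Q^\circ)\le\dTV(P^\circ\otimes Q^\circ,Q^\circ\otimes P^\circ)\le\Ex F(S^\circ).
\end{gathered}
\end{equation}

It remains to compare $S$ with $S^\circ$. In a hardcore model, the probability that a given set is occupied is at most the product of its activities. Hence $\Pr[v\in S]$ and $\Pr[v\in S^\circ]$ are at most $s_v$, and $\Pr[u,v\in S]\le s_us_v$ for $u\ne v$. Also $(\Delta+1)\lambda_c(\Delta)\le4(\Delta+1)/(\Delta-2)\le16$. So the set $N=\Gamma(v)\cup\{v\}$ is unoccupied under $P$ with probability at least $\prod_{u\in N}(1+\lambda_u)^{-1}\ge e^{-16}$, and likewise under $Q$. With $\kappa=e^{-32}$,
\[
 \Pr[v\in S]=s_v\,P(N\text{ is unoccupied})\,Q(N\text{ is unoccupied})\ge\kappa s_v.
\]

For $0<t\le1$, let $Z_t(S)=\sum_{v\in S}\min\{1,b_v^2/t^2\}$ and $a_t=\sum_{v\in V}s_v\min\{1,b_v^2/t^2\}$. The variable $Z=Z_t(S)$ satisfies $\kappa a_t\le\Ex Z\le a_t$ and $\Ex Z^2\le a_t+a_t^2$. We may assume $\lambda\ne\lambda'$, so that $a_t>0$. By the Cauchy--Schwarz inequality,
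\[
 \Ex\min\{1,Z\}\ge\Ex\frac Z{1+Z}\ge\frac{(\Ex Z)^2}{\Ex[Z+Z^2]}\ge\frac{\kappa^2}3\min\{1,a_t\}\ge\frac{\kappa^2}3\Ex\min\{1,Z_t(S^\circ)\}.
\]
For every set $S$, the integral $\int_0^1\min\{1,Z_t(S)\}\,\mathrm dt=2F(S)-F(S)^2$ lies between $F(S)$ and $2F(S)$. Thus $\Ex F(S^\circ)\le6\kappa^{-2}\Ex F(S)$, and \eqref{eq:swap} gives the lemma.
\end{proof}

\begin{proof}[Proof of \Cref{thm:hardcore}]
Both dynamics have modified log-Sobolev constant $\Omega_\eta(1/n)$ \cite{CFYZ22,CE22}. Unequal positive activities are covered, since the hypotheses of \cite{CFYZ22}, complete spectral independence and complete marginal stability, are preserved when activities are lowered. Once every vertex has been updated, the chain for $P$ is at an independent set, and it is at a given one $I$ with probability at most $\prod_{v\in I}\lambda_v\le5^nP(I)$. Its relative entropy is then $O(n)$, and the same holds for $Q$. So we may take $\tau=O_\eta(\log n)$ uniformly in the activities, and by continuity also when some of them vanish.

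Define $T$ as in \Cref{sec:alg}, and $\Lambda$ as in \eqref{eq:depth} with $b=1$. Draw $v_1,\dots,v_T$, and draw $X$ within TV distance $\xi=\eps/(16C_0\Lambda)$ of $Q$. Let $\mu$ and $\nu$ be the product laws of the $T$ coins for $Q$ and for $P$, respectively. Compute $(W,\omega^+,\omega^-)=\textsc{Split}(\mu,\nu)$. Let $Y^\pm$ be the result of updating $v_1,\dots,v_T$, starting from $X$, with the coins $\omega^\pm$.

Let $L$ be the largest number of times that one vertex is drawn. The proof of \eqref{eq:depth} gives $\Ex L^2\le\Lambda^2$. The steps can be divided into $L$ groups in which no vertex repeats, so $\dTV(\mu,\nu)\le C_0LD$ by \Cref{lem:coins}. By \Cref{lem:split}, $\Ex W^2\le2C_0^2\Lambda^2D^2$.

If $X$ has law exactly $Q$, then the mean of $(W,Y^+,Y^-)$ is $Q-QK^T$. The error in $X$ changes the mean on any event by at most $2\xi C_0\Lambda D=\eps D/8$. Together with \eqref{eq:contract}, this gives \eqref{eq:bias}. Now apply \Cref{lem:threshold} and take a median. An update costs $O(1+m/n)$ in expectation. Hence each of the $O(\eps^{-2}\log^4\frac n\eps\log\frac1\delta)$ samples takes $O((n+m)\log^2\frac n\eps)$ expected time.
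\end{proof}

\subsection{The Ising model}

Let $P$ and $Q$ each satisfy (a) or (b). Constants below may depend on $\eta$. Both regimes are closed under fixing spins. Both admit polynomial-time approximate sampling and counting \cite{AJK22,CCYZ25,JVV86}; see \cite[Section~1.1]{FLY25}.

By sampling, we find with high probability a configuration $\sigma^*$ such that $P(\sigma_v\ne\sigma^*_v)\le2/3$ for all $v$. In particular, $P(\sigma^*)>0$. If $Q(\sigma^*)=0$, then $Q$ fixes some $v$ to $-\sigma_v^*$, so $D\ge1/3$. In that case \Cref{lem:threshold} applies with $W=1$ and approximate samples $Y^+\sim Q$ and $Y^-\sim P$.

So assume $Q(\sigma^*)>0$, and identify a configuration with the set $X$ of vertices where it differs from $\sigma^*$. After rescaling,
\[
 w_P(X)=\prod_{S\subseteq X}a_S\qquad\text{and}\qquad w_Q(X)=\prod_{S\subseteq X}b_S,
\]
where $S$ ranges, here and below, over sets of one or two vertices. Put $\theta_S=1-\min\{a_S,b_S\}/\max\{a_S,b_S\}$, with $\theta_S=0$ if both numbers vanish. Write $P[S]$ and $Q[S]$ for the probabilities that $S\subseteq X$.

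\begin{lemma}\label{lem:ising}
For every $S$, we have $\theta_S\max\{P[S],Q[S]\}=O(nD)$.
\end{lemma}

\begin{proof}
We may assume $D\le1/12$. Then $P[\{v\}],Q[\{v\}]\le3/4$ for all $v$. By symmetry it suffices to bound $\theta_SP[S]$, and we may assume $P[S]>0$. Let $J,h$ be the parameters of $P$, and let $H_v=\sum_uJ_{uv}\sigma_u$. We first show that, for some constant $C$,
\begin{equation}\label{eq:field}
 \Ex_P\left[(H_v-\Ex_PH_v)^2\mid\sigma_S\right]\le C\qquad\text{for all }v\in S.
\end{equation}
In regime (b), $|\beta|\le1/(\Delta-2)$, so $|H_v|\le3$. In regime (a), the rows of $J$ have Euclidean norm at most $1$. The Poincar\'e inequality of Eldan, Koehler, and Zeitouni \cite{EKZ22}, applied to linear functions, says that the covariance matrix of any model in regime (a) has norm at most $1/\eta$, for all fields. Conditioning on $\sigma_S$ leaves such a model on $V\setminus S$, so the conditional variance of $H_v$ is at most $1/\eta$. Changing $\sigma_S$ moves the field of this model by at most $4$ in Euclidean norm. The covariance is the derivative of the mean vector with respect to the field. Thus the conditional mean of $H_v$ moves by at most $4/\eta+2$, which proves \eqref{eq:field}.

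Let $r=\sqrt{8C}$. Given the other spins, the odds that $v\in X$ are $o_v=\exp(-2\sigma_v^*(h_v+H_v))$. Let $\bar o_v$ be their value at $H_v=\Ex_PH_v$. For $v\in S$, Chebyshev's inequality gives
\[
 \frac14\le P(v\notin X)=\Ex_P\frac1{1+o_v}\le\frac18+\frac1{1+\bar o_ve^{-2r}},
\]
so $\bar o_v\le7e^{2r}$. Call $X$ \emph{good} if $S\subseteq X$, $P(X)>0$, and $|H_v-\Ex_PH_v|\le r$ for all $v\in S$. By \eqref{eq:field}, the good sets have total probability at least $\frac34P[S]$.

For good $X$ and $v\in S$, we have $o_v\le7e^{4r}$ and $P(X\setminus\{v\})=P(X)/o_v$. If $S=\{u,v\}$, then $P(X\setminus S)=a_SP(X)/(o_uo_v)$, and $a_S\ge e^{-4|J_{uv}|}\ge e^{-4}$. Hence there is a constant $c>0$ such that $P(X\setminus S')\ge cP(X)$ for all $S'\subseteq S$. Put
\[
 \rho(X)=\max_{S'\subseteq S}\left|\frac{Q(X\setminus S')}{P(X\setminus S')}-1\right|.
\]
Distinct pairs $(X,S')$ give distinct sets $X\setminus S'$, so
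\begin{equation}\label{eq:rho}
 \sum_{X\text{ good}}\rho(X)P(X)\le2D/c.
\end{equation}

Suppose $S=\{u,v\}$. Then
\[
 a_S=\frac{P(X)P(X\setminus S)}{P(X\setminus\{u\})P(X\setminus\{v\})}.
\]
If $\rho=\rho(X)<1$, the same formula with $Q$ gives $b_S$, and so $\theta_S\le1-\bigl(\frac{1-\rho}{1+\rho}\bigr)^2\le4\rho$. The bound $\theta_S\le4\rho$ is trivial if $\rho\ge1$. By \eqref{eq:rho}, $\theta_SP[S]=O(D)$.

Suppose $S=\{v\}$. Then $P(X)/P(X\setminus S)=a_S\prod_{u\in X\setminus S}a_{\{u,v\}}$. The same comparison gives
\[
 \theta_S\le2\rho(X)+\sum_{u\in X\setminus S}\theta_{\{u,v\}}.
\]
Multiply by $P(X)$ and sum over good $X$. By \eqref{eq:rho} and the bound for pairs,
\[
 \tfrac34\theta_SP[S]\le4D/c+\sum_{u\ne v}\theta_{\{u,v\}}P[\{u,v\}]=O(nD).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \Cref{thm:ising}]
We start with the algorithm. For $X$ and $Y$ in the supports of $Q$ and $P$, respectively, define
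\[
 g(X,Y)=\Bigl(1-\frac{w_P(X)w_Q(Y)}{w_Q(X)w_P(Y)}\Bigr)_+.
\]
Then $Q(X)P(Y)g(X,Y)$ is the positive part of the antisymmetric function $Q(X)P(Y)-P(X)Q(Y)$, whose sum over $Y$ is $Q(X)-P(X)$. It follows that, for $(X,Y)\sim Q\otimes P$, the signed sample $(g(X,Y),X,Y)$ has mean $Q-P$. Let $\Theta(X)=\sum_{S\subseteq X}\theta_S$. Since $\prod(1-\theta_S)\ge1-\sum\theta_S$, we have $g(X,Y)\le\Theta(X)+\Theta(Y)$.

We now use importance sampling in the manner of Karp and Luby \cite{KL83}. Choose $S$ uniformly among the $\binom{n+1}2$ sets. With probability $1/2$, draw $(X,Y)$ from $Q\otimes P$ conditioned on $S\subseteq X$, and put $p=Q[S]$. Otherwise condition on $S\subseteq Y$, and put $p=P[S]$. Output $(W,X,Y)$, where
\[
 W=2\binom{n+1}2\,\theta_S\,p\,\frac{g(X,Y)}{\Theta(X)+\Theta(Y)}.
\]
If $\theta_Sp=0$, output weight zero instead. Summing over the choices cancels the denominator, so the mean is still $Q-P$. By \Cref{lem:ising}, $W=O(n^3D)$ always.

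To implement this, estimate all $P[S]$ and $Q[S]$ in advance to relative error $\xi$, and sample to TV error $\xi$. Set $W=0$ if a sample falls outside its intended support. The bound on $W$ persists, and the mean changes by $O(\xi n^3D)$ on any event. If $\xi$ is a small enough multiple of $\eps/n^3$, then \Cref{lem:threshold} applies with $M=O(n^6)$. This is the FPRAS.

For hardness we use a construction of Provan and Ball \cite{PB83}, which Feng, Fu, and Guo \cite{FFG26} applied to two-terminal unreliability. Here it simulates fields of both signs, whose \#BIS-hardness is due to Goldberg and Jerrum \cite{GJ07}. Take a bipartite graph with parts $U_1,U_2$, with $n$ vertices, $m\ge1$ edges and no isolated vertices. Let $N$ be its number of independent sets. Add two vertices $s$ and $t$. For each edge $uv$ with $u\in U_1$, add an integer $b>0$ to each of $J_{tu}$, $J_{uv}$ and $J_{vs}$. Let $P$ be the resulting zero-field model. Obtain $Q$ from it by setting $J_{st}=b$.

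By symmetry we may fix $\sigma_s=1$. Rescale the weights so that each of the $3m$ added terms contributes $\gamma=e^{-2b}$ if its two spins disagree, and $1$ otherwise. Let $Z_\pm$ be the total weight under $P$ of the configurations with $\sigma_t=\pm1$. Every configuration other than the all-ones one has a disagreement. Hence $1\le Z_+\le1+2^n\gamma$ and $Z_-\le2^n\gamma$.

When $\sigma_t=-1$, the path $t,u,v,s$ has three disagreements if $(\sigma_u,\sigma_v)=(1,-1)$, and one otherwise. So the weight is $\gamma^m$ if $\{u\in U_1:\sigma_u=1\}\cup\{v\in U_2:\sigma_v=-1\}$ is independent, and at most $\gamma^{m+2}$ if it is not. Finally, $Q/P$ depends only on whether $\sigma_s=\sigma_t$. Therefore
\[
 D=\frac{Z_-}{Z_++Z_-}-\frac{\gamma Z_-}{Z_++\gamma Z_-}=\gamma^mN\bigl(1+O(2^n\gamma)\bigr).
\]
For a suitable $b=O(n+\log\frac1\eps)$, an estimate of $D$ to relative error $\eps/2$ gives $N$ to relative error $\eps$.
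\end{proof}

\end{document}
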